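\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Concave Renewal Functions Characterize\\ Associated Renewal Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown (1981) conjectured that a concave renewal function forces a decreasing failure rate (DFR), and Yu (2011) showed that it does not. We prove that what concavity characterizes is positive dependence: a non-arithmetic renewal process is associated, i.e., obeys the Harris--FKG inequality, if and only if its renewal function is concave. Negative association and the directionally convex order are likewise characterized by monotonicity properties of the renewal measure, and special subordinators by association of their ranges. In discrete time we list all distributions with a concave renewal function, and realize each through a monotone Markov chain.
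\end{abstract}

\section{Introduction}
What does the shape of the renewal function say about a renewal process? Brown (1980) showed by a coupling that DFR inter-renewal times give a concave renewal function, together with several other monotonicity properties, and Brown (1981) conjectured that concavity is equivalent to DFR. This was refuted by Shanthikumar (1988) in discrete time and by Yu (2011) in continuous time; Hansen and Frenk (1991) and Kijima (1992) give related monotonicity results. The counter-examples leave open which property of the process does correspond to concavity. The DFR condition also arises in a second problem, that of deciding when a renewal process is associated, meaning that any two increasing functions of its set of epochs are nonnegatively correlated. Burton and Waymire (1986) proved association for log-convex densities. Kwieci\'nski and Szekli (1996) extended this to DFR distributions, which to our knowledge is the best result available. It is the condition recorded by Last, Szekli and Yogeshwaran (2020), and the one under which Fontes, Mountford and Vares (2020) obtain an FKG inequality for the renewal contact process.

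In this paper we show that the two problems have a common answer. A non-arithmetic renewal process is associated exactly when its renewal function is concave. If arbitrarily short inter-renewal times can occur, it is negatively associated exactly when its renewal function is convex. Moreover, two stationary renewal processes of equal intensity are ordered in the directionally convex sense exactly when their renewal measures are ordered. No smoothness is assumed. These results are the analogues of three basic facts about Gaussian vectors, with the renewal measure in the role of the covariance: the theorem of Pitt (1982) on association, that of Joag-Dev and Proschan (1983) on negative association, and the comparison inequality of Slepian (1962) in the form given by M\"uller (2001). All three follow from one observation, namely that the expectation of an increasing function of a delayed renewal process is, up to a constant, the integral of a fixed nonnegative function against the mean measure. The results are stated in Section~2, along with a version for subordinators, and are proved in Section~3.

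The arguments of Brown (1980) and of Kwieci\'nski and Szekli (1996) rest on a monotone construction of the process from its hazard rate, which works only in the DFR case. In Section~4 we show that, in discrete time, a different monotone construction works for every concave renewal function. It also gives an explicit list of the corresponding inter-renewal distributions.

\section{Dependence and the renewal function}
Let $F$ be a distribution on $(0,\infty]$ that is not concentrated at $\infty$. An infinite inter-renewal time terminates the process. We write $\supp F\subset[0,\infty)$ for the support of the finite part of $F$, and call $F$ non-arithmetic if $\supp F$ lies in no lattice $d\mathbf{Z}$. Let $S_n$ be the partial sums of independent variables with distribution $F$. The renewal process and the renewal measure are
$$N=\sum_{n\geq 1}\delta_{S_n},\qquad M(B)=\E N(B),$$
with the convention $\delta_\infty=0$, and the renewal function is $M(t)=M((0,t])$. If $F$ has finite mean $1/\lambda$, then $N^e$ denotes the stationary renewal process. Its first epoch has density $\lambda(1-F(t))$, and its mean measure is $\lambda$ times Lebesgue measure on $(0,\infty)$. Monotonicity is always meant in the weak sense.

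By a \emph{functional} we mean a real measurable function $\Phi$ of a locally finite counting measure $\eta$ on $(0,\infty)$ that depends only on the restriction of $\eta$ to a fixed bounded interval. It is increasing if adding points never lowers its value. A point process $\xi$ is \emph{associated} if
$$\Cov(\Phi(\xi),\Psi(\xi))\geq 0$$
for all bounded increasing functionals $\Phi$ and $\Psi$. It is \emph{negatively associated} if the reverse inequality holds whenever, in addition, $\Phi$ and $\Psi$ depend on the restrictions of $\eta$ to two disjoint Borel sets. Allowing dependence on the whole half-line changes neither notion (Last, Szekli and Yogeshwaran 2020, Section~4). For comparison we record the known sufficient conditions.

\begin{theorem}[Brown (1980); Burton and Waymire (1986); Kwieci\'nski and Szekli (1996)]
\label{known}
The following hold.
\begin{enumerate}
\item If $F$ is DFR, then $M(t)$ is concave and $N$ is associated.
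\item If $F$ has increasing mean residual life and mean $1/\lambda<\infty$, then $M(t)-\lambda t$ is increasing.
\end{enumerate}
\end{theorem}

Our first result says that the two conclusions of Part 1 are equivalent.

\begin{theorem}
\label{pos}
For non-arithmetic $F$ the following are equivalent.
\begin{itemize}
\item[(i)] $M(t)$ is concave on $[0,\infty)$.
\item[(ii)] $N$ is associated.
\item[(iii)] $\Cov(N(I),N(J))\geq 0$ for all disjoint bounded intervals $I$ and $J$.
\item[(iv)] $\E\Phi(N(t+\cdot))$ decreases in $t\geq 0$ for every bounded increasing functional $\Phi$.
\end{itemize}
If these hold and $F$ has finite mean, then $N^e$ is associated as well.
\end{theorem}

In particular, the examples of Yu (2011) are associated although their failure rates increase on an interval. By (iv), Brown's conclusion that renewals become stochastically sparser with time needs only concavity. The next result treats negative dependence.

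\begin{theorem}
\label{neg}
For non-arithmetic $F$ the following are equivalent.
\begin{itemize}
\item[(i)] $M(B+x)\geq M(B)$ for all Borel $B\subset(0,\infty)$ and all $x\in\supp F$.
\item[(ii)] $N$ is negatively associated.
\item[(iii)] $\Cov(N(I),N(J))\leq 0$ for all disjoint bounded intervals $I$ and $J$.
\end{itemize}
Convexity of $M(t)$ implies these conditions, and is equivalent to them when $F(t)>0$ for all $t>0$. If they hold and $F$ has finite mean, then $N^e$ is negatively associated as well.
\end{theorem}

Convex renewal functions are plentiful. Let $W$ be any nonzero measure on $[0,\infty)$ with $\int e^{\kappa x}\,W(\dd x)\leq\kappa$ for some $\kappa>0$. Using a standard device for delay equations (Gy\H{o}ri and Ladas 1991), set
$$r_0=0,\qquad r_{k+1}(t)=\int_{[0,t]}\exp\left(\int_{t-x}^t r_k(y)\,\dd y\right)W(\dd x).$$
The $r_k$ increase to a limit $r\leq\kappa$. The distribution with hazard rate $r$ has density $f=W*(1-F)$, so by Laplace transforms its renewal density is the increasing function $W([0,t])$. Each such $W$ therefore gives a negatively associated renewal process. For instance, $W=\lambda\delta_1$ with $\lambda\leq 1/e$ gives a process whose points are at least one unit apart. Its stationary version is Shearer's point process on the line (see Hofer-Temmel 2017).

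We turn to the comparison of two processes. A function $\phi$ on $\mathbf{Z}_+^k$ is directionally convex if $\Delta_i\Delta_j\phi\geq 0$ for all $i$ and $j$, including $i=j$, where $\Delta_i$ is the forward difference in the $i$th coordinate. Write $\xi\leq_{\rm dcx}\tilde\xi$ if
\begin{equation}
\label{order}
\E\phi(\xi(B_1),\ldots,\xi(B_k))\leq\E\phi(\tilde\xi(B_1),\ldots,\tilde\xi(B_k))
\end{equation}
for all such $\phi$ and all disjoint bounded Borel sets $B_1,\ldots,B_k$. Write $\xi\leq_{\rm idcx}\tilde\xi$ if this holds for those $\phi$ that are also increasing. Since $\phi$ is bounded below by an affine function, the expectations exist in $(-\infty,\infty]$. These orders compare the variability of queues, shot noise and coverage processes; see Meester and Shanthikumar (1993) and B{\l}aszczyszyn and Yogeshwaran (2009). A tilde marks the objects belonging to a second distribution $\tilde F$.

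\begin{theorem}
\label{dcx}
Let $F$ and $\tilde F$ be arbitrary inter-renewal distributions.
\begin{enumerate}
\item $N\leq_{\rm idcx}\tilde N$ if and only if $\tilde M(t)-M(t)$ is increasing.
\item If $F$ and $\tilde F$ have the same finite mean, then $N^e\leq_{\rm dcx}\tilde N^e$ if and only if $\tilde M(t)-M(t)$ is increasing.
\end{enumerate}
\end{theorem}

Thus $N^e$ lies above the Poisson process of the same rate in the dcx order exactly when $M(t)-\lambda t$ increases, and below it exactly when $M(t)-\lambda t$ decreases. This gives the conclusion in Part 2 of Theorem~\ref{known} an exact probabilistic meaning too.

Theorem~\ref{pos} has a counterpart for regenerative sets. Let $\sigma$ be a subordinator started at $0$, possibly killed at an independent exponential time $\zeta$, with Laplace exponent $\psi$. Define its range, occupation measure and renewal measure by
$$R=\overline{\{\sigma_t:\ t<\zeta\}},\qquad L(B)=\int_0^\zeta \mathbf{1}\{\sigma_t\in B\}\,\dd t,\qquad V(B)=\E L(B).$$
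One calls $\sigma$ \emph{special} if $s/\psi(s)$ is again the Laplace exponent of a possibly killed subordinator. This is equivalent to concavity of $V([0,t])$ (Schilling, Song and Vondra\v{c}ek 2012, Theorem 11.3). We say that $R$ is associated if the vector $(\mathbf{1}\{R\cap I_j\neq\emptyset\})_{j\leq k}$ is associated for all bounded open intervals $I_1,\ldots,I_k$.

\begin{theorem}
\label{sub}
A subordinator with positive drift or infinite L\'evy measure is special if and only if its range is associated.
\end{theorem}

For $N^e$ taken alone we do not have an exact criterion for association. The conditions above are, however, necessary up to a factor of two in time.

\begin{proposition}
\label{stat}
Suppose $F$ has finite mean and $M$ has a positive continuous density $m$ on $(0,\infty)$. If $N^e$ is associated, then $m(t)\leq m(s)$ whenever $t\geq 2s>0$. If $N^e$ is negatively associated, then $m(t)\geq m(s)$ for such $s$ and $t$.
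\end{proposition}

\section{Proofs of Theorems \ref{pos}--\ref{sub} and Proposition \ref{stat}}
For $0\leq x<\infty$ put
$$N_x=\sum_{n\geq 1}\delta_{x+S_n},\qquad M_x(B)=M(B-x),\qquad U_x=\delta_x+M_x,$$
and let all three be zero for $x=\infty$. Here $M$ vanishes on $(-\infty,0]$, so $U_x$ is carried by $[x,\infty)$. Throughout, $\xi=\sum_{n\geq 1}\delta_{T_n}$ is a delayed renewal process: $T_1$ has any distribution on $(0,\infty]$, and the later gaps are independent of $T_1$ and of each other, with distribution $F$. Its mean measure $v=\E U_{T_1}$ satisfies $v((0,t])\leq 1+M(t)$.

Everything rests on the following identity. When $\Phi$ is the indicator of hitting a set, it is the classical last-exit formula (see Chung 1973).

\begin{lemma}
\label{first}
Let $\Phi$ be a functional that is bounded or increasing, and put
$$c_\Phi(y)=\E\left[\Phi(\delta_y+N_y)-\Phi(N_y)\right],\qquad y>0.$$
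Then, whatever the distribution of $T_1$,
\begin{equation}
\label{key}
\E\Phi(\xi)=\Phi(0)+\int c_\Phi(y)\,v(\dd y).
\end{equation}
\end{lemma}
\begin{proof}
Deleting the points of $\xi$ one at a time from the left gives
$$\Phi(\xi)-\Phi(0)=\sum_{n\geq 1}\left[\Phi\Big(\sum_{k\geq n}\delta_{T_k}\Big)-\Phi\Big(\sum_{k>n}\delta_{T_k}\Big)\right].$$
Only the finitely many $T_n$ in the interval on which $\Phi$ depends contribute. Given $T_n=y<\infty$, the $n$th term has expectation $c_\Phi(y)$. Sum and expectation may be exchanged, since either all terms are nonnegative, or they are bounded and the number of nonzero ones is integrable.
\end{proof}

Let $\mathcal{F}_n$ be generated by $T_1,\ldots,T_n$, and write
$$\eta_n=\sum_{k\leq n}\delta_{T_k},\qquad v_0=v,\qquad v_n=M_{T_n},\quad n\geq 1.$$
Given $\mathcal{F}_n$, the remainder $\xi-\eta_n$ is a delayed renewal process with mean measure
\begin{equation}
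\label{mean}
v_n=\E\left[U_{T_{n+1}}\mid\mathcal{F}_n\right].
\end{equation}
We next combine Lemma~\ref{first} with the martingale decomposition of a covariance, a familiar route to the Harris--FKG inequality for independent variables and Poisson processes (cf.\ Last and Penrose 2011).

\begin{lemma}
\label{second}
For bounded functionals $\Phi$ and $\Psi$, put $a_n=c_{\Phi(\eta_n+\cdot)}$ and $b_n=c_{\Psi(\eta_n+\cdot)}$, computed with $\eta_n$ held fixed, and
$$h_n(y,z)=\begin{cases}a_n(y)b_n(z)+b_n(y)a_n(z), & y<z,\\ a_n(y)b_n(y), & y=z.\end{cases}$$
Then
\begin{equation}
\label{cov}
\Cov(\Phi(\xi),\Psi(\xi))=\sum_{n\geq 0}\E\iint_{T_{n+1}\leq y\leq z}h_n(y,z)\,U_{T_{n+1}}(\dd y)\,(U_{T_{n+1}}-v_n)(\dd z).
\end{equation}
\end{lemma}
\begin{proof}
The functions $a_n$ and $b_n$ are uniformly bounded and vanish outside a fixed bounded interval, so all integrals below converge absolutely. Fix $n$ and abbreviate $U=U_{T_{n+1}}$. Apply (\ref{key}) to the functional $\Phi(\eta_n+\cdot)$ and the process $\xi-\eta_n$, first given $\mathcal{F}_n$ and then given $\mathcal{F}_{n+1}$. This yields
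$$\E[\Phi(\xi)\mid\mathcal{F}_n]=\Phi(\eta_n)+\int a_n\,\dd v_n,\qquad \E[\Phi(\xi)\mid\mathcal{F}_{n+1}]=\Phi(\eta_n)+\int a_n\,\dd U,$$
and similarly for $\Psi$. By orthogonality of martingale increments, the covariance equals
$$\sum_{n\geq 0}\E\iint a_n(y)b_n(z)\,\Gamma_n(\dd y,\dd z),\qquad \Gamma_n=\E\left[(U-v_n)\otimes(U-v_n)\mid\mathcal{F}_n\right].$$
The signed measure $\Gamma_n$ is symmetric, so the double integral equals $\iint_{y\leq z}h_n\,\dd\Gamma_n$. By (\ref{mean}) we also have $\Gamma_n=\E[U\otimes(U-v_n)\mid\mathcal{F}_n]$. Since $U$ is carried by $[T_{n+1},\infty)$, we obtain (\ref{cov}).
\end{proof}

The converse implications use second moments. If the interval $I$ lies entirely to the left of the interval $J$, then conditioning on each epoch in $I$ gives
\begin{equation}
\label{moment}
\E[N(I)N(J)]=\int_I M(J-y)\,M(\dd y).
\end{equation}

\begin{lemma}
\label{third}
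Let $\mu$ be a measure on $(0,\infty)$ that is finite on bounded sets. Suppose that
$$\int_I\mu(J-y)\,\mu(\dd y)\geq\mu(I)\mu(J)$$
for all bounded intervals with $I$ to the left of $J$. Then $\mu(B)\geq\mu(B+x)$ for all Borel $B\subset(0,\infty)$ and all $x\in\supp\mu$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
We may assume $x>0$. Let $g\geq 0$ be continuous with compact support in $(0,\infty)$, and let $I=(x-\epsilon,x+\epsilon)$. For small $\epsilon$ the support of $g(\cdot-x)$ is to the right of $I$, and approximation by step functions gives
$$\int_I\left[\int g(y+w-x)\,\mu(\dd w)\right]\mu(\dd y)\geq\mu(I)\int g(z-x)\,\mu(\dd z).$$
The bracket is continuous in $y$. Dividing by $\mu(I)>0$ and letting $\epsilon\downarrow 0$, we get $\int g\,\dd\mu\geq\int g(z-x)\,\mu(\dd z)$. As $g$ is arbitrary, the claim follows. The reversed case is identical.
\end{proof}

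\begin{proof}[Proof of Theorem \ref{pos}]
Concavity of $M(t)$ is equivalent to
\begin{equation}
\label{shift}
M(B)\geq M(B+x)\quad\text{for all Borel }B\subset(0,\infty)
\end{equation}
holding for every $x\geq 0$. Indeed, a concave $M$ has a decreasing density, while (\ref{shift}) with $B=(t,t+x]$ makes the monotone function $M(t)$ midpoint concave.

Assume (i). Let $\Phi$ and $\Psi$ be bounded and increasing, so that $h_n\geq 0$ in (\ref{cov}). It suffices to show that $U_{T_{n+1}}\geq v_n$ on $[T_{n+1},\infty)$ when $T_{n+1}<\infty$. At the point $T_{n+1}$ the first measure has mass one, and the second has mass at most one because $\xi$ has no multiple points. For $\xi=N$, put $T_0=0$. Then for $B\subset(0,\infty)$,
\begin{equation}
\label{sign}
(U_{T_{n+1}}-v_n)(T_{n+1}+B)=M(B)-M(B+T_{n+1}-T_n),
\end{equation}
which is nonnegative by (\ref{shift}). This proves (ii). For $\xi=N^e$ only the term $n=0$ changes: the right side of (\ref{sign}) becomes $M(B)-\lambda|B|$, where $|B|$ is Lebesgue measure. This is nonnegative too, as we see by letting $x\to\infty$ in (\ref{shift}) for intervals $B$ and using Blackwell's renewal theorem. So $N^e$ is associated.

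Truncation shows that (ii) implies (iii). Assume (iii). By (\ref{moment}) and Lemma~\ref{third}, inequality (\ref{shift}) holds for every $x$ in
$$Z=\{0\}\cup\supp M.$$
This set is closed, is stable under addition, and contains $\supp F$. If $x<y$ both belong to $Z$, then every open neighborhood $B\subset(0,\infty)$ of $y-x$ has $M(B)\geq M(B+x)>0$, so that $y-x\in Z$. Hence $Z\cup(-Z)$ is a closed subgroup of the real line. Since $F$ is non-arithmetic, $Z=[0,\infty)$, and (i) follows.

Finally, the restriction of $N(t+\cdot)$ to $(0,\infty)$ is a delayed renewal process with mean measure $M(t+\cdot)$. Since $c_\Phi\geq 0$ for increasing $\Phi$, (\ref{key}) and (\ref{shift}) show that (i) implies (iv). Conversely, (iv) with $\Phi(\eta)=\min\{\eta(B),k\}$, $B$ bounded and $k\to\infty$, gives (\ref{shift}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Assume (i), and let $\Phi$ and $\Psi$ be bounded increasing functionals that depend on disjoint sets $A$ and $A'$. Then $a_n\geq 0$ vanishes off $A$ and $b_n\geq 0$ vanishes off $A'$. Hence $h_n(y,y)=0$, and the integral in (\ref{cov}) involves only $z>T_{n+1}$. For $\xi=N$, a finite gap $T_{n+1}-T_n$ lies in $\supp F$ almost surely, so (\ref{sign}) is nonpositive. This proves (ii). For $\xi=N^e$ we need in addition that $M(B)\leq\lambda|B|$. Take a positive $x\in\supp F$ and a bounded interval $B\subset(0,\infty)$. Then $M(B)\leq M(B+kx)\to\lambda|B|$ as $k\to\infty$, by (i) and Blackwell's theorem.

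Again (ii) implies (iii). If (iii) holds, then (\ref{moment}) and Lemma~\ref{third} give $M(B)\leq M(B+x)$ for all $x\in Z$, which includes (i). If moreover $F(t)>0$ for all $t>0$, then the closed semigroup $Z$ contains arbitrarily small positive numbers. It therefore equals $[0,\infty)$, and $M(t)$ is convex. That convexity implies (i) is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dcx}]
The function $\tilde M(t)-M(t)$ increases exactly when $M\leq\tilde M$ as measures. For necessity in Part 1 take $\phi(x)=x$. In Part 2 take $\phi(x_1,x_2)=x_1x_2$, $B_1=(0,\epsilon]$ and $B_2=(a,b]$, with $0<\epsilon<a<b$. Then (\ref{order}) reads
$$\lambda\int_0^\epsilon M((a-y,b-y])\,\dd y\leq\lambda\int_0^\epsilon\tilde M((a-y,b-y])\,\dd y.$$
Dividing by $\lambda\epsilon$ and letting $\epsilon\downarrow 0$ gives $M([a,b))\leq\tilde M([a,b))$.

Conversely, assume $M\leq\tilde M$. Let $\xi$ and $\tilde\xi$ be delayed renewal processes for $F$ and $\tilde F$ whose mean measures satisfy $v\leq\tilde v$. We prove (\ref{order}) for increasing directionally convex $\phi$ with $\phi(0)=0$. This gives Part 1. It also gives Part 2, because subtracting $\phi(0)+\sum_i x_i\Delta_i\phi(0)$ from any directionally convex $\phi$ leaves a function of this kind, and the affine part has the same expectation for $N^e$ and $\tilde N^e$.

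Put $\Phi(\eta)=\phi(\eta(B_1),\ldots,\eta(B_k))$ and $D_x\Phi(\eta)=\Phi(\eta+\delta_x)-\Phi(\eta)$. Then $\Phi$, $D_x\Phi$ and $D_xD_y\Phi$ are nonnegative, so the following computations are valid in $[0,\infty]$. For a fixed counting measure $\eta$ define
$$c(\eta,y)=\E D_y\Phi(\eta+\tilde N_y),\qquad d(\eta,x,y)=\E D_xD_y\Phi(\eta+\tilde N_y).$$
Clearly $c(\eta+\delta_x,y)=c(\eta,y)+d(\eta,x,y)$. Lemma~\ref{first}, applied to the process $\tilde N_x$ and the increasing functional $D_x\Phi(\eta+\cdot)$, gives
\begin{equation}
\label{twice}
c(\eta,x)=D_x\Phi(\eta)+\int d(\eta,x,y)\,\tilde M_x(\dd y).
\end{equation}
For a measure $\mu$ set $H(\eta,\mu)=\Phi(\eta)+\int c(\eta,y)\,\mu(\dd y)$. From $M_x\leq\tilde M_x$ and (\ref{twice}) we get
\begin{align*}
H(\eta+\delta_x,M_x)&=\Phi(\eta)+D_x\Phi(\eta)+\int[c(\eta,y)+d(\eta,x,y)]\,M_x(\dd y)\\
&\leq\Phi(\eta)+c(\eta,x)+\int c(\eta,y)\,M_x(\dd y)=H(\eta,U_x).
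\end{align*}
For $x=\infty$ the two ends are equal. Taking $\eta=\eta_n$ and $x=T_{n+1}$, and using (\ref{mean}), we find that $\E H(\eta_n,v_n)$ decreases in $n$. Therefore
$$\E\Phi(\eta_n)\leq\E H(\eta_n,v_n)\leq H(0,v)\leq H(0,\tilde v)=\E\Phi(\tilde\xi),$$
where the last step is Lemma~\ref{first} for $\tilde\xi$. Monotone convergence as $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
We use that association of random vectors is preserved by increasing maps and by convergence in distribution (Esary, Proschan and Walkup 1967). By assumption $\sigma$ is strictly increasing before $\zeta$, so $L$ has no atoms.

Suppose $\sigma$ is special. Observe it at the epochs before $\zeta$ of an independent Poisson process of rate $n$. The observed values form a renewal process $N^{(n)}$ with renewal measure $nV$, and this process is associated by Theorem~\ref{pos}. Given $\sigma$, the count $N^{(n)}(I)$ is Poisson with mean $nL(I)$. For open $I$, right-continuity shows that $L(I)>0$ if and only if $R$ meets $I$. Thus $\mathbf{1}\{N^{(n)}(I)>0\}\to\mathbf{1}\{R\cap I\neq\emptyset\}$ in probability, and $R$ is associated.

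Conversely, suppose $R$ is associated. Following Kingman (1973), we recover $L$ from neighborhoods of $R$. Let $b$ be the drift and $\Pi$ the L\'evy measure, and put
$$R^\epsilon=\{x:\ R\cap(x-\epsilon,x)\neq\emptyset\},\qquad \gamma_\epsilon=b+\int\min\{x,\epsilon\}\,\Pi(\dd x),$$
and $L_\epsilon(I)=|R^\epsilon\cap I|/\gamma_\epsilon$. Locally $R^\epsilon$ is a finite union of intervals, so $|R^\epsilon\cap I|$ is a limit of Riemann sums of hitting indicators. Hence $(L_\epsilon(I),L_\epsilon(J))$ is associated for bounded intervals $I$ and $J$. In terms of the jumps of the unkilled subordinator, let
$$C_\epsilon(t)=\gamma_\epsilon^{-1}\Big(bt+\sum_{s\leq t}\min\{\sigma_s-\sigma_{s-},\epsilon\}\Big).$$
This has mean $t$ and variance at most $t\epsilon/\gamma_\epsilon$, and $\epsilon/\gamma_\epsilon\to 0$ by our assumption on $b$ and $\Pi$. For $t<\zeta$ we have $L_\epsilon([0,\sigma_t])=C_\epsilon(t)$, because $|R\cap[0,\sigma_t]|=bt$ and $R\setminus R^\epsilon$ is countable. Fix $x>0$ and let $\ell=L([0,x])$. Then
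$$C_\epsilon(t)\leq L_\epsilon([0,x])\leq C_\epsilon(t')+\epsilon/\gamma_\epsilon\qquad\text{whenever }t<\ell<t',$$
the last term allowing for killing. It follows that $L_\epsilon([0,x])\to\ell$ in probability, and so $(L(I),L(J))$ is associated. For $I$ to the left of $J$, the Markov property now gives
$$\int_I V(J-y)\,V(\dd y)=\E[L(I)L(J)]\geq V(I)V(J).$$
The support of $V$ is a closed semigroup containing arbitrarily small positive numbers, so it is $[0,\infty)$. By Lemma~\ref{third}, $V([0,t])$ is concave, i.e., $\sigma$ is special.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
By continuity we may assume $\ell=t-2s>0$. For $0<x_1<\cdots<x_r$,
$$\lim_{\epsilon\downarrow 0}\epsilon^{-r}\,\E\prod_{i=1}^r N^e((x_i,x_i+\epsilon])=\lambda\prod_{i=1}^{r-1}m(x_{i+1}-x_i).$$
Place $2k$ pairs of points in a row, with distance $\ell$ inside each pair and a gap $s$ between consecutive pairs. Color the pairs alternately red and blue, so that consecutive pairs of one color are separated by a gap $t$. By truncation, association applies to the product of the red counts and the product of the blue counts. Letting $\epsilon\downarrow 0$ we get
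$$\lambda\,m(\ell)^{2k}m(s)^{2k-1}\geq\left[\lambda\,m(\ell)^k m(t)^{k-1}\right]^2.$$
Take $2k$th roots and let $k\to\infty$. Under negative association the inequality is reversed.
\end{proof}

\section{A monotone construction in discrete time}
Now let $F$ be concentrated on $\{1,2,\ldots\}\cup\{\infty\}$, with $f_n=F(\{n\})$, $u_n=M(\{n\})$ and $u_0=1$. Concavity of the renewal function on the integers means that $u_n$ decreases. In the DFR case the age process is a stochastically monotone Markov chain, i.e., its transition operator preserves bounded increasing functions, and $N$ is an increasing function of independent variables. For general binary vectors the latter property is strictly stronger than association (Kahn 2022). We show that a monotone chain and such a representation exist whenever $u_n$ decreases, provided the age is replaced by a stack of ages.

Fix $\theta_1,\theta_2,\ldots\in[0,1]$, and let $\omega(t,a)$, $t,a\geq 1$, be independent Bernoulli variables with means $\theta_a$. The stack starts empty. At step $t$ every item ages by one, and a new item of age $1$ is put on top. An item of age $a$ is \emph{ready} if $\omega(t,a)=1$. Items are then removed from the top until an item that is not ready is reached, or none is left. The set $A_t$ of remaining ages thus satisfies $A_0=\emptyset$ and
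\begin{equation}
\label{stack}
\begin{split}
A_t'&=\{1\}\cup(A_{t-1}+1),\\
A_t&=\{a\in A_t':\ \omega(t,a')=0\text{ for some }a'\in A_t'\text{ with }a'\leq a\}.
\end{split}
\end{equation}
This is a Markov chain on the finite sets of positive integers, so the times $t\geq 1$ with $A_t=\emptyset$ form a renewal process.

\begin{theorem}
\label{disc}
If the greatest common divisor of $\supp F$ is one, the following are equivalent.
\begin{itemize}
\item[(i)] $u_n$ is decreasing.
\item[(ii)] $N$ is associated.
\item[(iii)] For some $(\theta_a)$, $N$ is distributed as the set of emptying times of the stack (\ref{stack}), which is an increasing function of $\omega$.
\item[(iv)] $N$ is distributed as the set of return times to $o$ of a stochastically monotone Markov chain on a countable partially ordered set, started at the least element $o$.
\end{itemize}
The distributions with these properties are exactly those given by
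\begin{equation}
\label{list}
f_n=\theta_nw_n,\qquad w_1=1,\qquad w_n=\sum_{k=1}^{n-1}\theta_k(1-\theta_{n-k})w_kw_{n-k},\quad n\geq 2,
\end{equation}
where $\theta_1\in(0,1]$ and $\theta_2,\theta_3,\ldots\in[0,1]$ are arbitrary.
\end{theorem}

For example, $(\theta_1,\theta_2,\theta_3)=(1/2,0,1)$ gives the hazard rates $1/2,\ 0,\ 1/4$ at times $1,2,3$. The factorization at the end of the proof has the form of the classical duality between ascending and descending ladder epochs (Feller 1971, Chapter XII), and (\ref{list}) parallels the recursive construction of bisections of a free monoid (Sch\"utzenberger 1965).

\begin{proof}
In (\ref{stack}) the set $A_t$ increases with $A_{t-1}$ under inclusion and decreases with $\omega$. So the chain is stochastically monotone with least element $\emptyset$, and its set of emptying times increases with $\omega$. Thus (iii) implies (iv), and it implies (ii) by the inequality of Harris (1960). Under (iv), the $n$-step transition probability $P^n(x,o)$ decreases in $x$, whence
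$$u_{n+1}=\sum_xP(o,x)P^n(x,o)\leq u_n.$$
Under (ii), the proof of Theorem~\ref{pos} shows that (\ref{shift}) holds for $x\in Z$ and that $Z\cup(-Z)$ is a group containing $\supp F$. Hence $1\in Z$, and (i) follows in this case too.

It remains to derive (iii) from (i). Let $f_n^\theta$ and $u_n^\theta$ refer to the emptying times of the stack. The first item has age $n$ at step $n$. Let $E_n$ be the event that it is examined at that step, i.e., $n\in A_n'$ and $\omega(n,a)=1$ for all $a\in A_n'$ with $a<n$. Then $w_n=\Pr(E_n)$ depends only on $\theta_1,\ldots,\theta_{n-1}$, and $E_n$ is independent of $\omega(n,n)$. The stack first empties at step $n$ exactly when $E_n$ occurs and $\omega(n,n)=1$. Likewise, $A_n=\{n\}$ exactly when $E_n$ occurs and $\omega(n,n)=0$. The first item has no effect on those above it, so $\Pr(A_n\subset\{n\})=u_{n-1}^\theta$. Consequently
\begin{equation}
\label{split}
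f_n^\theta=\theta_nw_n,\qquad u_{n-1}^\theta-u_n^\theta=(1-\theta_n)w_n.
\end{equation}
Adding these and using the renewal equation, we get
$$w_n=u_{n-1}^\theta-\sum_{k=1}^{n-1}f_k^\theta u_{n-k}^\theta.$$
Suppose $\theta_1,\ldots,\theta_{n-1}$ have been chosen so that $f_k^\theta=f_k$, and hence $u_k^\theta=u_k$, for $k<n$. Then $w_n=f_n+u_{n-1}-u_n$, which is at least $f_n$ by (i). So we can choose $\theta_n\in[0,1]$ with $\theta_nw_n=f_n$, and (iii) follows by induction.

Finally, for any $(\theta_a)$ let $p(z)$ and $q(z)$ be the generating functions of the two sequences in (\ref{split}), and let $u(z)=\sum_{n\geq 0}u_n^\theta z^n$. Then $1-p(z)=1/u(z)$ and $1-q(z)=(1-z)u(z)$, so that
$$(1-p(z))(1-q(z))=1-z.$$
Comparing coefficients in $p+q=z+pq$ gives (\ref{list}). The choice $\theta_1=0$ gives $f_n=0$ for all $n$, which we have excluded, while $\theta_1>0$ gives $f_1>0$.
\end{proof}

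\end{document}
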